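\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\dG}{\mathrm d\Gamma}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Wr}{Wr}

\title[Sector spectra of the renormalized Lee model]
{The renormalized Lee model: essential spectrum and bound states in every sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
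We determine the essential spectrum and the number of discrete eigenvalues
of the renormalized three-dimensional Lee model, in every excitation sector
and for all parameters. The essential spectrum of the $n$-th sector begins
one boson mass above the bottom of the preceding sector, and at most one
eigenvalue lies below it. A single explicit critical coupling
$\kappa_*\approx3.5813$ governs all sectors $n\geq2$: each has exactly one
discrete eigenvalue above $\kappa_*$, and none has any at or below it. This
proves a conjecture of Shi, Yoshida, Parish and Levinsen. The sector
energies are convex in $n$, and the full Hamiltonian always has a ground
state. The bound on the number of eigenvalues comes from an inequality valid
for every rotating-wave spin--boson Hamiltonian with a square-integrable
form factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lee model \cite{Lee} describes a static two-level source which emits a
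boson when it decays and absorbs one when it is excited. We study its
nonrelativistic version with pointlike coupling in three dimensions. On two
copies of the bosonic Fock space over $L^2(\R^3)$, the Hamiltonian is formally
\[
 \begin{pmatrix}\dG(\omega)&g\,a^*(1)\\ g\,a(1)&\dG(\omega)+\mu\end{pmatrix},
 \qquad \omega(k)=|k|^2+m,\quad m>0,\quad g\in\R\setminus\{0\}.
\]
Cacciapuoti, Muscolino, Noja and Posilicano \cite{CMNP} constructed the
renormalized self-adjoint operator $H_\mu$. It depends on $m$, $g$ and a
renormalized gap $\mu_g\in\R$. It is the direct sum of sector Hamiltonians
$H_\mu^{[n]}$, where $H_\mu^{[0]}=0$ on $\C$ and, for $n\geq1$, $H_\mu^{[n]}$
acts in $L_b^2(\R^{3n})\oplus L_b^2(\R^{3(n-1)})$. Put
\[
 E_n:=\inf\sigma(H_\mu^{[n]}),\qquad
 \tau_n:=\min_{0\leq r<n}\{E_r+(n-r)m\},\qquad
 \Delta_n:=E_{n-1}+m-E_n .
\]
Thus $\Delta_n$ is the binding energy of the $n$-th excitation. If $\mu_g<m$,
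the first sector has a simple eigenvalue $\lambda_1<m$, and the coupling is
measured by a dimensionless number $\kappa$:
\[
 \lambda_1=m-\Bigl(\sqrt{\pi^4g^4+m-\mu_g}-\pi^2g^2\Bigr)^2,\qquad
 \kappa:=\frac{\pi^2g^2}{\sqrt{m-\lambda_1}} .
\]

The main theorem of \cite{CMNP} gives $\sigma_\ess(H_\mu^{[n]})$ for $n\leq2$.
It shows that $\sigma(H_\mu^{[n]})=[\tau_n,+\infty)$ for all $n\geq2$ if
$\mu_g\geq m$ or $\kappa\leq1$, and that $H_\mu^{[2]}$ has at least one
discrete eigenvalue if $\kappa>\pi/(4-\pi)$. That paper leaves open the HVZ
formula $\sigma_\ess(H_\mu^{[n]})=[\tau_n,+\infty)$ in general, the critical
coupling, the number of eigenvalues, binding for $n\geq3$, and the existence
of a ground state of $H_\mu$. We settle all of these questions.

Let $\kappa_*\approx3.5813$ be the unique positive solution (see
Lemma~\ref{lem:sign}) of
\begin{equation}\label{eq:kstar}
 16\,\kappa^{3/2}\arsinh\sqrt\kappa=\pi\,(1+6\kappa)\sqrt{1+\kappa}.
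\end{equation}

\begin{theorem}[Sector spectra]\label{thm:main}
For all values of the parameters and every $n\geq1$,
\[
 \sigma_\ess(H_\mu^{[n]})=[E_{n-1}+m,+\infty)=[\tau_n,+\infty),
\]
and $\Delta_1\geq\Delta_2\geq\dots\geq0$. The discrete spectrum is as follows.
\begin{itemize}
\item If $\mu_g\geq m$, then $E_n=nm$ and $\sigma_d(H_\mu^{[n]})=\varnothing$
for every $n\geq1$.
\item If $\mu_g<m$ and $\kappa\leq\kappa_*$, then
$\sigma_d(H_\mu^{[1]})=\{\lambda_1\}$, while
\[
 E_n=\lambda_1+(n-1)m,\qquad \sigma_d(H_\mu^{[n]})=\varnothing
 \qquad\text{for every }n\geq2 .
\]
\item If $\mu_g<m$ and $\kappa>\kappa_*$, then
\[
 \sigma_d(H_\mu^{[n]})=\{E_n\}\qquad\text{for every }n\geq1,
\]
and $E_n$ is a simple eigenvalue. All $\Delta_n$ are strictly positive, and
$\sum_{n\geq1}\Delta_n\leq\pi^4g^4/\kappa_*^2$.
\end{itemize}
\end{theorem}

\begin{proof}
The essential spectrum and the monotonicity of $\Delta_n$ are in
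Theorem~\ref{thm:HVZ}. The case $\mu_g\geq m$ and the sector $n=1$ are due to
\cite{CMNP}; see (F3) in Section~\ref{sec:model}. The other two cases are
Theorems~\ref{thm:absence} and~\ref{thm:binding}.
\end{proof}

As a consequence, $H_\mu$ always has a ground state, and the numbers
$\Delta_n$ determine its excitation sector (Corollary~\ref{cor:gs}).

The proof has three ingredients. The first is that the \emph{second} min--max
value of the $n$-th sector is at least $E_{n-1}+m$. This gives both the
missing HVZ inclusion and the uniqueness of the eigenvalue, with no
localization or compactness argument. We obtain it by representing states of
finitely many modes as polynomials and following their zeros in imaginary
time. The second is an explicit two-excitation supersolution at threshold,
whose products are supersolutions in all sectors when $\kappa\leq\kappa_*$.
The third is a trial state which applies the $n$-excitation ground state to
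the $n$ innermost of $n+1$ particles. It shows that binding passes from $n$
to $n+1$ for every $n\geq2$.

The closest earlier work, besides \cite{CMNP}, is by Shi, Yoshida, Parish and
Levinsen \cite{SYPL,YSLP}. They studied the same Hamiltonian, at a physical
level of rigor, as a two-channel model of a heavy impurity in a Bose gas.
Their scattering length $a_s$ and effective range $r_0$ satisfy
$|r_0|/a_s=(1+2\kappa)/(2\kappa^2)$. They solved the case $n=2$ analytically,
finding at most one bound state and the threshold $|r_0|/a_s\approx0.31821$,
which is $\kappa=\kappa_*$. The eigenvalue equation and the critical value in
Subsection~\ref{ss:two} are therefore theirs; we rederive them for the
operator of \cite{CMNP}. From numerics for $n=3$ and asymptotic arguments they
predicted that all higher bound states disappear at the same point, and
inferred the bound on $\sum\Delta_n$. They conjectured that these states exist
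throughout the range $\kappa>\kappa_*$. Theorem~\ref{thm:main} proves these
statements. We also use their replacement of the source by a bosonic mode with
a large repulsion. Perturbative and variational results on multi-excitation
bound states appear in \cite{SWGC}, and HVZ theorems for massive models with
an ultraviolet cutoff are proved by localization in \cite{DG}.

The use of semigroups that preserve stable polynomials follows \cite{BBL}. Our
proof of convexity adapts the argument by which Wei \cite{Wei} proves
concavity of sector growth rates; that paper also reports independent work of
Jiang. Spectral gaps have been derived from zero-freeness in \cite{RT,Wei},
under a field or damping acting on every variable. Inequality \eqref{eq:gap}
below needs no such assumption and compares two different sectors. To our
knowledge it is new, as is the invariant condition used to prove it.

We do not decide whether the positive $\Delta_n$ are strictly decreasing,
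which would make the ground state of $H_\mu$ at most doubly degenerate.
Embedded eigenvalues and scattering are not considered.

Section~\ref{sec:prelude} proves two inequalities for regular rotating-wave
models. Section~\ref{sec:model} states what we use from \cite{CMNP}.
Sections~\ref{sec:ess} and~\ref{sec:discrete} deal with the essential and the
discrete spectrum. Appendix~\ref{app} removes the ultraviolet cutoff in the
min--max values.

\section{Notation and definitions}

\begin{itemize}
\item $L_b^2(\R^{3n})$ is the space of square-integrable symmetric functions of
$K=(k_1,\dots,k_n)$, with $L_b^2(\R^0)=\C$. We write $\hat K_{j,q}$ for $K$
with $k_j$ replaced by $q$.
\item For a self-adjoint operator $L$ bounded from below,
$\ell_1(L)\leq\ell_2(L)\leq\dots$ are its min--max values, with
$\ell_j(L)=+\infty$ if $j$ exceeds the dimension. Thus
$\ell_j(L)\leq\inf\sigma_\ess(L)$, and $\ell_j(L)<0$ if and only if $L$ is
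negative definite on a $j$-dimensional subspace of $\dom L$.
\item $\sigma_d(L)$ is the set of isolated eigenvalues of finite multiplicity.
\item $\C_+$ is the open upper half-plane. A polynomial is \emph{stable} if it
does not vanish when all its variables lie in $\C_+$.
\item $O_n:=(0,+\infty)^n$ and $C_n:=\{x\in O_n:x_1<\dots<x_n\}$.
\end{itemize}

\section{Prelude: two inequalities for regular models}\label{sec:prelude}

Let $\omega\geq m\geq0$ be any self-adjoint operator in a Hilbert space
$\mathfrak h\neq\{0\}$, let $f\in\mathfrak h$, and let $\gamma\in\R$. Set
$L^{[0]}:=0$ on $\C$ and, for $n\geq1$,
\begin{equation}\label{eq:regular}
 L^{[n]}:=\begin{pmatrix}\dG(\omega)&a^*(f)\\ a(f)&\dG(\omega)+\gamma\end{pmatrix}
 \quad\text{in}\quad
 (\otimes_s^n\mathfrak h)\oplus(\otimes_s^{n-1}\mathfrak h).
\end{equation}

\begin{theorem}\label{thm:regular}
For every $n\geq1$,
\begin{gather}
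 \ell_2(L^{[n]})\geq\ell_1(L^{[n-1]})+m,\label{eq:gap}\\
 \ell_1(L^{[n+1]})+\ell_1(L^{[n-1]})\geq2\,\ell_1(L^{[n]}).\label{eq:convex}
\end{gather}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Reduction to polynomials}\label{ss:reduction}
Subtracting $nm$ from $L^{[n]}$, we may assume $m=0$. As $\mathfrak k$ runs
over the finite-dimensional subspaces of $\dom\omega$, the sector spaces built
on $\mathfrak k$ form a directed family. Their union is a core for $L^{[n]}$,
because the off-diagonal entries of \eqref{eq:regular} are bounded. Hence the
min--max values of the compressions converge to those of $L^{[n]}$. Each
compression is again of the form \eqref{eq:regular}, so we may assume
$\mathfrak h=\C^N$, with $\omega$ diagonal and with eigenvalues
$\varepsilon_k\geq0$. By a choice of phases and by continuity, we may also
assume $f=-(f_1,\dots,f_N)$ with all $f_k>0$.

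Add a bosonic mode $a_0$ and, for $U\geq0$, let
\[
 L_U:=\sum_{k=1}^N\varepsilon_ka_k^*a_k+\gamma a_0^*a_0
 -\sum_{k=1}^Nf_k(a_0^*a_k+a_k^*a_0)+U(a_0^*)^2a_0^2 .
\]
In the $n$-particle space, which is finite-dimensional, the compression of
$L_U$ to $\ker a_0^2$ is $L^{[n]}$. As $U\to+\infty$, the lowest eigenvalues of
$L_U$ in that space converge to the eigenvalues of $L^{[n]}$ and the others
diverge. It suffices to prove both inequalities for $L_U$ with $U$ fixed.

Represent $a_0^*,a_0,a_k^*,a_k$ by $x,\partial_x,f_ky_k,f_k^{-1}\partial_{y_k}$.
The real $n$-particle space becomes the space $\mathcal P_n$ of real
homogeneous polynomials of degree $n$ in $(x,y)\in\R\times\R^N$, and
\[
 -L_U=x\sum_k\partial_{y_k}+\sum_kf_k^2y_k\,\partial_x
 -\sum_k\varepsilon_ky_k\partial_{y_k}
 -\bigl(\gamma x\partial_x+Ux^2\partial_x^2\bigr).
\]
With $\mathbf 1=(1,\dots,1)$, the four terms generate the semigroups
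\begin{align*}
 S_1(t)P(x,y)&=P(x,y+tx\mathbf 1),&
 S_2(t)P(x,y)&=P\bigl(x+t\textstyle\sum_kf_k^2y_k,\,y\bigr),\\
 S_3(t)P(x,y)&=P\bigl(x,(e^{-t\varepsilon_k}y_k)_k\bigr),&
 S_4(t)\bigl[x^jh(y)\bigr]&=e^{-t\gamma j-tUj(j-1)}x^jh(y).
\end{align*}
On each $\mathcal P_n$ the Lie product formula gives
\begin{equation}\label{eq:Lie}
 e^{-tL_U}=\lim_{l\to\infty}
 \bigl(S_1(t/l)S_2(t/l)S_3(t/l)S_4(t/l)\bigr)^l .
\end{equation}
Let $e_n$ be the lowest eigenvalue of $L_U$ on $\mathcal P_n$. In the monomial
basis, $-L_U$ is irreducible and has nonnegative off-diagonal entries. By the
Perron--Frobenius theorem, $e_n$ is simple and has left and right eigenvectors
with strictly positive entries.

\subsection{Polynomials in one variable}
Let $p$ be a real polynomial of degree $n\geq1$ with positive leading
coefficient, and let $q$ be real of degree less than $n$. We write $q\prec p$
if $p$ has $n$ distinct real zeros $x_j$ and $q(x_j)p'(x_j)>0$ for all $j$.
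Equivalently, $q$ has degree $n-1$ and positive leading coefficient, and the
zeros of $p$ and $q$ are real and interlace strictly. The Hermite--Biehler
theorem \cite[Section~6.3]{RS} states that $q\prec p$ if and only if all zeros
of $p+iq$ lie in the open lower half-plane.

The next lemma is classical and goes back to Laguerre.

\begin{lemma}\label{lem:Laguerre}
Let $Tx^j:=e^{-\beta_1j-\beta_2j^2}x^j$, with $\beta_1\in\R$ and
$\beta_2\geq0$. Then $T$ maps stable polynomials in $x$ to stable polynomials,
and $q\prec p$ implies $Tq\prec Tp$.
\end{lemma}

\begin{proof}
The factor $e^{-\beta_1j}$ is a dilation, so let $\beta_1=0$. Fix $z\in\C_+$.
The map $\zeta\mapsto z/(z-\zeta)$ sends the closed lower half-plane, together
with $\infty$, onto a closed disc whose intersection with $\R$ is $[0,1]$. Let
$F$ be stable of degree at most $n$, with zeros $\zeta_j$. By convexity of the
disc, $zF'(z)/F(z)=\sum_jz/(z-\zeta_j)$ lies in $[0,n]$ whenever it is real.
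Hence $(1+\theta x\partial_x)F$ is stable for real $\theta$ with $n|\theta|<1$.
Since $T$ is invertible and
\[
 T=\lim_{l\to\infty}
 \bigl(1+\sqrt{\beta_2/l}\;x\partial_x\bigr)^l
 \bigl(1-\sqrt{\beta_2/l}\;x\partial_x\bigr)^l,
\]
Hurwitz's theorem shows that $TF$ is stable.

The map $T$ is a homeomorphism of the set of complex polynomials of degree
exactly $n$. It therefore maps the interior of the subset of stable ones into
itself. That interior consists of the polynomials with all zeros in the open
lower half-plane. The Hermite--Biehler theorem gives the second assertion.
\end{proof}

\subsection{An invariant condition}
On $\R^N$ we use the norm
\[
 V(y):=\max\{0,y_1,\dots,y_N\}-\min\{0,y_1,\dots,y_N\}.
\]

\begin{definition}
A triple $(p,q,u)\in\mathcal P_n\times\mathcal P_{n-1}\times\mathcal P_n$ is
\emph{admissible} if
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $p(x,y)>0$ and $q(x,y)>0$ whenever $x>0$ and all $y_k\geq0$;
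\item $q(\cdot,y)\prec p(\cdot,y)$ for every $y\in\R^N\setminus\{0\}$;
\item $|u(x,y)|\leq V(y)\,|q(x,y)|$ at every real zero $(x,y)$ of $p$.
\end{enumerate}
\end{definition}

By (A1), the coefficient $p(1,0)$ of $x^n$ in $p$ is positive. So the only
real zero of $p$ with $y=0$ is the origin, where (A3) is automatic. By (A2),
the origin is the only possible common real zero of $p$ and $q$.

\begin{lemma}\label{lem:invariant}
For $t\geq0$, each $S_i(t)$, applied to all three entries, preserves
admissibility.
\end{lemma}

\begin{proof}
For $S_2$ this is clear, since it translates $x$ at fixed $y$, by a
nonnegative amount if all $y_k\geq0$. For $S_3$ it follows from
$V((e^{-t\varepsilon_k}y_k)_k)\leq V(y)$, which holds because
$\varepsilon_k\geq0$.

\emph{The semigroup $S_1$.} Condition (A1) is clear. Fix $y\neq0$. For
$s\geq0$, the polynomials $x\mapsto p(x,y+sx\mathbf 1)$ and
$x\mapsto q(x,y+sx\mathbf 1)$ have positive leading coefficients
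$p(1,s\mathbf 1)$ and $q(1,s\mathbf 1)$, so their zeros depend continuously on
$s$. They have no common real zero, since $(x,y+sx\mathbf 1)\neq0$. The set of
$s\geq0$ for which their zeros are real and interlace strictly is therefore
open and closed. It contains $0$, and (A2) follows.

For (A3), let $y':=y+tx\mathbf 1$ and suppose that $p(x,y')=0$. It suffices to
show that $V(y')\leq V(y)$. This is trivial if $x=0$. Otherwise we may assume
$x>0$, after changing the sign of $(x,y)$. By (A1), some $y_k'$ is negative.
Hence
\begin{align*}
 \min\{0,y_1,\dots,y_N\}&=\min\{0,y_1',\dots,y_N'\}-tx,\\
 \max\{0,y_1,\dots,y_N\}&\geq\max\{0,y_1',\dots,y_N'\}-tx,
\end{align*}
and subtraction gives $V(y)\geq V(y')$.

\emph{The semigroup $S_4$.} At fixed $y$ it acts as the operator $T$ of
Lemma~\ref{lem:Laguerre}, which gives (A2). If all $y_k\geq0$, then
$p(\cdot,y)$ and $q(\cdot,y)$ have positive leading coefficients and only real
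nonpositive zeros. Their coefficients are thus nonnegative, and (A1) is
preserved.

For (A3), fix $y\neq0$ and choose $\theta\in\R$ so that $r:=u-\theta p$ has
degree less than $n$ in $x$. If $C>V(y)$, both polynomials $Cq\pm r$ have the
sign of $q$ at every zero of $p$. Thus $Cq\pm r\prec p$, and so
$C\,Tq\pm Tr\prec Tp$. At a zero of $Tp$, the two numbers $C\,Tq\pm Tu$
therefore have the same strict sign, which means $|Tu|<C|Tq|$. Now let
$C\searrow V(y)$.
\end{proof}

Write $\Wr(p,r):=r\,\partial_xp-p\,\partial_xr$.

\begin{corollary}\label{cor:Wr}
If $(p,q,u)$ is admissible, then for all $t\geq0$, pointwise on $\R^{1+N}$,
\[
 \bigl|\Wr(e^{-tL_U}p,e^{-tL_U}u)\bigr|
 \leq V(y)\,\Wr(e^{-tL_U}p,e^{-tL_U}q).
\]
\end{corollary}

\begin{proof}
Fix $y\neq0$ and let $x_j$ be the zeros of $p(\cdot,y)$. For $r\in\{q,u\}$,
differentiating the partial fraction expansion of $r/p$ gives
\[
 \Wr(p,r)=\sum_j\frac{r(x_j,y)}{\partial_xp(x_j,y)}\,\frac{p^2}{(x-x_j)^2}.
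\]
By (A2), (A3) and continuity at $y=0$, every admissible triple satisfies
$|\Wr(p,u)|\leq V\Wr(p,q)$. This inequality is preserved under limits, so
Lemma~\ref{lem:invariant} and \eqref{eq:Lie} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}
We first prove \eqref{eq:gap}. With $|y|$ the Euclidean norm, set
\[
 p:=\prod_{j=1}^n\Bigl(x+n\sum_ky_k-(2j-n-1)|y|\Bigr),\qquad q:=\partial_xp .
\]
Pairing the factors $j$ and $n+1-j$ shows that $p\in\mathcal P_n$. Conditions
(A1) and (A2) hold. On the compact set of zeros of $p$ in the unit sphere,
$V(y)|q|$ is strictly positive. By homogeneity, for each $u\in\mathcal P_n$
there is thus $C_u>0$ such that $(p,q,u/C_u)$ is admissible.

Put $p_t:=e^{-tL_U}p/\|e^{-tL_U}p\|$, and choose $t_i\to+\infty$ such that
$p_{t_i}\to p_\infty\neq0$. Let $u\in\mathcal P_n$ be an eigenvector of $L_U$
with eigenvalue $\lambda<e_{n-1}$. Corollary~\ref{cor:Wr} gives
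\[
 |\Wr(p_t,u)|\leq C_uV(y)\,\Wr\bigl(p_t,e^{-t(L_U-\lambda)}q\bigr).
\]
Since $q\in\mathcal P_{n-1}$, the right-hand side tends to zero as
$t\to+\infty$. Hence $\Wr(p_\infty,u)=0$. On the nonempty open set of $y$ for
which $p_\infty(\cdot,y)\not\equiv0$, the polynomial $u(\cdot,y)$ is therefore
a multiple of $p_\infty(\cdot,y)$.

The same holds for the ground state $\psi\in\mathcal P_n$, because
$e_n\leq\lambda$. The coefficient $\psi(1,0)$ of $x^n$ in $\psi$ is not zero.
Comparing coefficients of $x^n$, we get $u=\bigl(u(1,0)/\psi(1,0)\bigr)\psi$ on
an open set, hence everywhere. So $L_U$ has at most one eigenvalue below
$e_{n-1}$ on $\mathcal P_n$, counting multiplicity. This proves \eqref{eq:gap}.

For \eqref{eq:convex} we argue as in \cite{Wei}. The substitutions defining
$S_1,S_2,S_3$ map $\C_+^{1+N}$ into itself, so they preserve stability. So does
$S_4$, by Lemma~\ref{lem:Laguerre}. By \eqref{eq:Lie} and Hurwitz's theorem,
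the invertible operator $e^{-tL_U}$ preserves stability too. Let
$h:=x+\sum_ky_k$ and $Z_j(t):=(e^{-tL_U}h^j)(1,\mathbf 1)$. Apply $e^{-tL_U}$
to the stable polynomial $h^{n-1}(h+1)^2$ and set all variables equal to $z$.
The real polynomial
\[
 z^{n-1}\bigl(Z_{n+1}(t)z^2+2Z_n(t)z+Z_{n-1}(t)\bigr)
\]
then has no zero in $\C_+$, whence $Z_n(t)^2\geq Z_{n+1}(t)Z_{n-1}(t)$. By the
Perron--Frobenius theorem, $e^{te_j}Z_j(t)$ has a positive limit as
$t\to+\infty$. Therefore $2e_n\leq e_{n+1}+e_{n-1}$. \qed

\section{The renormalized Lee model}\label{sec:model}

\subsection{The reduced operator}
From now on $\omega(k)=|k|^2+m$. Set
\[
 b:=\pi^2g^2,\qquad\delta:=m-\mu_g,\qquad\Theta(s):=s+2b\sqrt s-\delta .
\]
For $n\geq1$ and $c>0$, define in $L_b^2(\R^{3(n-1)})$
\begin{equation}\label{eq:A}
 (A_{n,c}v)(K):=\Theta(|K|^2+c)\,v(K)
 -g^2\sum_{j=1}^{n-1}\int_{\R^3}\frac{v(\hat K_{j,q})\,dq}{|K|^2+|q|^2+c},
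\end{equation}
with domain $\{v:(1+|K|^2)v\in L_b^2\}$. For $n=1$ this is multiplication by
$\Theta(c)$ on $\C$. In the notation of \cite{CMNP},
$A_{n,c}=-M^{(n-1)}_{nm-c}$. We use the following results of that paper.

\begin{enumerate}[label=(F\arabic*)]
\item \cite[Corollary~4.6 and Remark~3.9]{CMNP} The operator $A_{n,c}$ is
self-adjoint. There is a bounded, boundedly invertible operator $\mathcal T$,
depending on $n$ and $c$, such that, with equality of domains,
\[
 \mathcal T^*\bigl(H_\mu^{[n]}-nm+c\bigr)\mathcal T=(|K|^2+c)\oplus A_{n,c}.
\]
Moreover $dA_{n,c}/dc$ is bounded and at least $1$, so
$A_{n,c}\geq A_{n,c'}+c-c'$ for $c\geq c'>0$.
\item \cite[Corollary~5.3]{CMNP} For every $n\geq1$,
$[\tau_n,+\infty)\subset\sigma_\ess(H_\mu^{[n]})$.
\item \cite[Theorem~1.1]{CMNP} If $\mu_g\geq m$, then
$\sigma(H_\mu^{[n]})=[nm,+\infty)$ for all $n\geq1$. If $\mu_g<m$, then
$\sigma(H_\mu^{[1]})=\{\lambda_1\}\cup[m,+\infty)$, and $\lambda_1$ is simple.
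\end{enumerate}

By (F1), $nm-c$ is an eigenvalue of $H_\mu^{[n]}$ if and only if
$\ker A_{n,c}\neq\{0\}$, and
\begin{equation}\label{eq:inertia}
 \ell_j(H_\mu^{[n]})<nm-c\quad\Longleftrightarrow\quad\ell_j(A_{n,c})<0 .
\end{equation}
Since $E_n\leq nm$ by (F2), it follows that $nm-E_n$ and $\Delta_n$ depend only
on $n$, $b$ and $\delta$.

\subsection{A Schur test}
For measurable $v,w$ on $\R^{3(n-1)}$, let
\[
 I_j(v,w):=g^2\iint\frac{|v(K)|\,|w(\hat K_{j,q})|}{|K|^2+|q|^2+c}\,dq\,dK .
\]
Let $\varphi:(0,+\infty)\to(0,+\infty)$ be measurable. Apply the
Cauchy--Schwarz inequality with weight $\varphi(|q|^2)/\varphi(|k_j|^2)$ and
exchange $k_j$ and $q$ in the second factor. This gives
\begin{equation}\label{eq:Schur}
 I_j(v,w)\leq\|h_j^{1/2}v\|\,\|h_j^{1/2}w\|,\qquad
 h_j(K):=\frac{g^2}{\varphi(|k_j|^2)}
 \int_{\R^3}\frac{\varphi(|q|^2)\,dq}{|K|^2+|q|^2+c}.
\end{equation}
We shall also use the elementary integral
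\begin{equation}\label{eq:integral}
 g^2\int_{\R^3}\frac{dq}{(|q|^2+s)(|q|^2+s')}=\frac{2b}{\sqrt s+\sqrt{s'}},
 \qquad s\geq0,\quad s'>0 .
\end{equation}
The choice $\varphi(s)=1/s$, made in \cite{CMNP}, gives
$h_j=2b|k_j|^2/\sqrt{|K|^2+c}$ and hence $\sum_jh_j\leq2b|K|$. Write the
quadratic form of $A_{n,c}$ as
\[
 \mathfrak a_{n,c}[v]=\int\Theta(|K|^2+c)|v|^2\,dK-\mathfrak w_{n,c}[v],
\]
where $\mathfrak w_{n,c}$ comes from the sum in \eqref{eq:A}. Then
$|\mathfrak w_{n,c}[v]|\leq2b\int|K||v|^2\,dK$. So the form domain is
$\mathcal Q_{n-1}:=\{v:(1+|K|)v\in L_b^2\}$, and
\begin{equation}\label{eq:coercive}
 \mathfrak a_{n,c}[v]\geq\int(|K|^2+c-\delta)|v|^2\,dK .
\end{equation}

\section{Essential spectrum}\label{sec:ess}

\begin{theorem}\label{thm:HVZ}
For every $n\geq1$, one has $\tau_n=E_{n-1}+m$ and
$\sigma_\ess(H_\mu^{[n]})=[\tau_n,+\infty)$. Moreover
$\Delta_n\geq\Delta_{n+1}\geq0$. If $\Delta_n>0$, then
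$\sigma_d(H_\mu^{[n]})=\{E_n\}$ and $E_n$ is simple. If $\Delta_n=0$, then
$\sigma_d(H_\mu^{[n]})=\varnothing$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cutoff}, both inequalities of
Theorem~\ref{thm:regular} hold for the operators $H_\mu^{[n]}$. Inequality
\eqref{eq:gap} and (F2) give
\[
 E_{n-1}+m\leq\ell_2(H_\mu^{[n]})\leq\inf\sigma_\ess(H_\mu^{[n]})
 \leq\tau_n\leq E_{n-1}+m .
\]
All these numbers are therefore equal. With (F2) this identifies the essential
spectrum. It also shows that $\Delta_n\geq0$ and that the spectral subspace of
$(-\infty,\tau_n)$ has dimension at most one. Finally, \eqref{eq:convex} reads
$\Delta_n\geq\Delta_{n+1}$.
\end{proof}

\section{Point and discrete spectrum}\label{sec:discrete}

It remains to decide when $\Delta_n>0$. Until Subsection~\ref{ss:gs} we assume
$\mu_g<m$ and put
\[
 \alpha:=\sqrt{m-\lambda_1},\qquad\beta:=\alpha+2b .
\]
Then $\kappa=b/\alpha$, $\delta=\alpha\beta$ and
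$\Theta(s)=(\sqrt s-\alpha)(\sqrt s+\beta)$.

\subsection{The sector \texorpdfstring{$n=2$}{n=2}}\label{ss:two}
Let $\rho$ be the finite positive measure which has an atom of mass
$\alpha/(\alpha+b)$ at $-\alpha^2$ and the density
\[
 \frac{2b}{\pi}\,\frac{\sqrt x}{(x+\alpha^2)(x+\beta^2)}
 \qquad\text{on }(0,+\infty).
\]
For $s\geq0$ with $s\neq\alpha^2$,
\begin{equation}\label{eq:Stieltjes}
 \int\frac{d\rho(x)}{x+s}
 =\frac1{\alpha+b}\Bigl(\frac{\alpha}{s-\alpha^2}
 +\frac{b}{(\sqrt s+\alpha)(\sqrt s+\beta)}\Bigr)=\frac1{\Theta(s)} .
\end{equation}
For $\alpha^2\leq c<2\alpha^2$ and $s>0$, define
\begin{align*}
 D(c)&:=\iint\frac{d\rho(x)\,d\rho(x')}{x+x'+c}
 =\int\frac{d\rho(x)}{\Theta(x+c)},\\
 \varphi_c(s)&:=-\int\frac{d\rho(x)}{\Theta(x+c)\,(s+x+c)} .
\end{align*}
The integrals converge absolutely, also for $c=\alpha^2$, since
$\int_{(0,\infty)}x^{-1}d\rho<\infty$. The function $D$ is continuous and
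strictly decreasing, and it tends to $-\infty$ as $c\nearrow2\alpha^2$. Up to
sign, it is the function $Z$ of \cite{SYPL,YSLP}.

\begin{lemma}\label{lem:solution}
For $\alpha^2\leq c<2\alpha^2$ and $s>0$,
\begin{equation}\label{eq:solution}
 \Theta(s+c)\,\varphi_c(s)
 -g^2\int_{\R^3}\frac{\varphi_c(|q|^2)\,dq}{s+|q|^2+c}=-D(c).
\end{equation}
\end{lemma}

\begin{proof}
Put $S:=s+c$ and $Y:=x+c$. Compute the difference quotient of $1/\Theta$
between $S$ and $Y$, once from the definition of $\Theta$ and once from
\eqref{eq:Stieltjes}. For $\rho$-almost every $x$ this gives
\[
 \frac1{\Theta(Y)}\Bigl(1+\frac{2b}{\sqrt S+\sqrt Y}\Bigr)
 =\Theta(S)\int\frac{d\rho(x')}{(x'+S)(x'+x+c)} .
\]
Integrate with respect to $d\rho(x)$. By \eqref{eq:integral}, the left-hand
side becomes $D(c)-g^2\int\varphi_c(|q|^2)(|q|^2+S)^{-1}dq$. By Fubini's
theorem and \eqref{eq:Stieltjes}, the right-hand side becomes
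$-\Theta(S)\varphi_c(s)$.
\end{proof}

\begin{lemma}\label{lem:sign}
Equation \eqref{eq:kstar} has exactly one positive solution $\kappa_*$, and
$D(\alpha^2)$ has the same sign as $\kappa-\kappa_*$.
\end{lemma}

\begin{proof}
Put $d:=\beta/\alpha=1+2\kappa$. Separate the atom, substitute
$x=\alpha^2t^2$, and write $y:=\sqrt{1+t^2}$. One finds
\[
 D(\alpha^2)=\frac{\Phi(d)-1}{\beta(\alpha+b)},\qquad
 \Phi(d):=\frac1\pi\int_0^\infty
 \frac{y+1}{y^2}\cdot\frac{d^2-1}{d^2+t^2}\cdot\frac{d}{d+y}\,dt .
\]
The last two factors increase strictly with $d$ and tend to $1$. Hence $\Phi$
increases continuously and strictly from $0$ to $+\infty$ on $(1,+\infty)$.

It remains to identify the equation $\Phi=1$. With $r:=\sqrt{d^2-1}$, the
integrand equals
\[
 \frac1{y^2}-\frac{d(d^2+d-1)}{(2d^2-1)(t^2+d^2)}
 +\frac{r^2(d-1)}{2d^2-1}\Bigl(\frac1{y(y+d)}+\frac{d}{y(y^2+r^2)}\Bigr).
\]
The substitution $t=\sinh\theta$ shows that each of the two terms in the last
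bracket has integral $r^{-1}\arcosh d$. Therefore
\[
 \Phi(d)=\frac{d-1}{2d^2-1}\Bigl(\frac d2+\frac{2r}{\pi}\arcosh d\Bigr),
\]
and $\Phi(d)=1$ is equivalent to $4(d-1)\,r\arcosh d=\pi(3d-2)(d+1)$. Since
$r=2\sqrt{\kappa(1+\kappa)}$ and $\arcosh d=2\arsinh\sqrt\kappa$, this is
\eqref{eq:kstar}.
\end{proof}

\begin{proposition}\label{prop:two}
If $\kappa>\kappa_*$, then $E_2=2m-c$, where $c$ is the unique zero of $D$ in
$(\alpha^2,2\alpha^2)$. In particular $\Delta_2>0$.
\end{proposition}

\begin{proof}
The zero exists by Lemma~\ref{lem:sign}. Since $c>\alpha^2$, the function
$\varphi_c$ is bounded, and $(x+c)/\Theta(x+c)$ is bounded on the support of
$\rho$. From $D(c)=0$ we get
\[
 s\,\varphi_c(s)=\int\frac{(x+c)\,d\rho(x)}{\Theta(x+c)\,(s+x+c)}=O(s^{-1})
 \qquad(s\to+\infty).
\]
Thus $v(k):=\varphi_c(|k|^2)$ belongs to $\dom A_{2,c}$. It is not zero, because
the analytic continuation of $\varphi_c$ has a pole at $\alpha^2-c$. By
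\eqref{eq:solution}, $A_{2,c}v=0$. So $2m-c$ is an eigenvalue below
$2m-\alpha^2=E_1+m$, and it equals $E_2$ by Theorem~\ref{thm:HVZ}.
\end{proof}

\subsection{Absence of binding up to the critical coupling}

\begin{theorem}\label{thm:absence}
If $\kappa\leq\kappa_*$, then for every $n\geq2$ one has
$A_{n,\alpha^2}\geq0$, $E_n=\lambda_1+(n-1)m$ and
$\sigma_d(H_\mu^{[n]})=\varnothing$.
\end{theorem}

\begin{proof}
Let $\varphi:=\varphi_{\alpha^2}$. Separating the atom of $\rho$ gives
\[
 s\,\varphi(s)=\frac1{\beta(\alpha+b)}
 -\int_{(0,\infty)}\frac{s}{s+x+\alpha^2}\,\frac{d\rho(x)}{\Theta(x+\alpha^2)} .
\]
This function of $s$ decreases strictly to $-D(\alpha^2)$, which is nonnegative
by Lemma~\ref{lem:sign}. Hence $\varphi>0$ and
\[
 \sum_{j=1}^{n-1}\frac{\varphi(|K|^2)}{\varphi(|k_j|^2)}
 \leq\sum_{j=1}^{n-1}\frac{|k_j|^2}{|K|^2}=1 .
\]
Use this $\varphi$ in \eqref{eq:Schur}, with $c=\alpha^2$. By
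\eqref{eq:solution} at $s=|K|^2$ and by $D(\alpha^2)\leq0$,
\[
 \sum_jh_j(K)\leq\Theta(|K|^2+\alpha^2)
 \sum_j\frac{\varphi(|K|^2)}{\varphi(|k_j|^2)}\leq\Theta(|K|^2+\alpha^2).
\]
Therefore $A_{n,\alpha^2}\geq0$, and \eqref{eq:inertia} gives
$E_n\geq nm-\alpha^2=\lambda_1+(n-1)m$. The reverse inequality follows from
$E_n\leq\tau_n$. So $\Delta_n=0$ for $n\geq2$, and Theorem~\ref{thm:HVZ} applies.
\end{proof}

\subsection{Binding in every sector above the critical coupling}
We pass to a local problem whose variables are the distances of the particles
from the source. Functions on $O_n$ are real-valued. For $n\geq2$, let
$\mathcal V_n$ be the space of symmetric $u\in H^1(O_n)$ whose trace
$\xi:=u(0,\cdot)$ belongs to $H_0^1(O_{n-1})$. On $\mathcal V_n$ define
\[
 Q_{n,c}[u]:=\int_{O_n}\bigl(|\nabla u|^2+cu^2\bigr)
 +\frac n{2b}\int_{O_{n-1}}\bigl(|\nabla\xi|^2+(c-\delta)\xi^2\bigr).
\]

\begin{lemma}\label{lem:orthant}
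Let $n\geq2$ and $c>0$, and suppose that $A_{n,c}\geq0$. Then $Q_{n,c}\geq0$.
If also $\ker A_{n,c}\neq\{0\}$, then $Q_{n,c}[u]=0$ for some nonzero
$u\in\mathcal V_n$.
\end{lemma}

\begin{proof}
For symmetric $\xi\in H_0^1(O_{n-1})$, let $\hat\xi$ be its unitary sine
transform in all variables, and put
\[
 v_\xi(K):=\hat\xi(|k_1|,\dots,|k_{n-1}|)
 \prod_{j=1}^{n-1}\frac1{\sqrt{4\pi}\,|k_j|} .
\]
The map $\xi\mapsto v_\xi$ is a bijection onto the real functions in
$\mathcal Q_{n-1}$ that are radial in each variable. It preserves the $L^2$
norm and turns the Dirichlet Laplacian $-\Delta_D$ into multiplication by
$|K|^2$.

Write $(u,w)_c:=\int_{O_n}(\nabla u\cdot\nabla w+cuw)$. For $j=1,\dots,n$, let
\[
 w_j(x):=\bigl(e^{-x_j\sqrt{-\Delta_D+c}}\,\xi\bigr)
 (x_1,\dots,x_{j-1},x_{j+1},\dots,x_n).
\]
Then $w_j\in H^1(O_n)$ has trace $\xi$ on the face $x_j=0$ and trace zero on
the other faces. It solves $(-\Delta+c)w_j=0$, so it is
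$(\cdot,\cdot)_c$-orthogonal to $H_0^1(O_n)$. The spectral theorem gives
\[
 (w_j,w_j)_c=\int\sqrt{|K|^2+c}\;|v_\xi|^2\,dK .
\]
To compute $(w_1,w_2)_c$, take the sine transform in $x_3,\dots,x_n$, with dual
variable $t'$, and put $c':=c+|t'|^2$. For $r,s>0$, the functions
\[
 F:=e^{-x_1\sqrt{s^2+c'}}\sin(sx_2),\qquad
 G:=e^{-x_2\sqrt{r^2+c'}}\sin(rx_1)
\]
satisfy
\[
 \int_{O_2}(\nabla F\cdot\nabla G+c'FG)
 =rs\,\frac{-(s^2+c')-(r^2+c')+c'}{(r^2+s^2+c')^2}
 =-\frac{rs}{r^2+s^2+c'} .
\]
Hence, first for $\hat\xi\in C_c^\infty(O_{n-1})$ and then by continuity,
\[
 (w_1,w_2)_c=-\frac2\pi\int
 \frac{rs\,\hat\xi(r,t')\,\hat\xi(s,t')}{r^2+s^2+|t'|^2+c}\,dr\,ds\,dt'
 =-\frac{\mathfrak w_{n,c}[v_\xi]}{2b(n-1)} .
\]
The elements of $\mathcal V_n$ with trace $\xi$ are the functions
$u=u_0+\sum_jw_j$ with symmetric $u_0\in H_0^1(O_n)$. Adding the $n$ diagonal
terms and the $n(n-1)$ cross terms, we obtain
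\begin{equation}\label{eq:decomposition}
 Q_{n,c}[u]=(u_0,u_0)_c+\frac n{2b}\,\mathfrak a_{n,c}[v_\xi].
\end{equation}
This proves the first assertion.

Now let $0\neq v\in\ker A_{n,c}$. Let $\tilde v$ be the square root of the
average of $|v|^2$ over the directions of $k_1,\dots,k_{n-1}$. Replacing $v$ by
$\tilde v$ leaves the multiplication part of $\mathfrak a_{n,c}$ unchanged. The
Cauchy--Schwarz inequality in the angular variables gives
$\mathfrak w_{n,c}[v]\leq\mathfrak w_{n,c}[\tilde v]$. Since $A_{n,c}\geq0$, it
follows that $\mathfrak a_{n,c}[\tilde v]=0$. Take $v_\xi=\tilde v$ and $u_0=0$
in \eqref{eq:decomposition}.
\end{proof}

\begin{proposition}\label{prop:step}
If $n\geq2$ and $\Delta_n>0$, then $\Delta_{n+1}>0$.
\end{proposition}

\begin{proof}
Put $c:=nm-E_n>0$. By Theorem~\ref{thm:HVZ}, $E_n$ is an eigenvalue. So
$A_{n,c}\geq0$ has a nontrivial kernel, and Lemma~\ref{lem:orthant} gives a
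nonzero $u\in\mathcal V_n$ at which the nonnegative form $Q_{n,c}$ vanishes.
Replacing $u$ by $|u|$, we assume $u\geq0$. The associated bilinear form
satisfies
\begin{equation}\label{eq:EL}
 Q_{n,c}(u,w)=0\qquad\text{for all }w\in\mathcal V_n .
\end{equation}
In particular $(-\Delta+c)u=0$ in $O_n$. Thus $u$ is smooth there, and
strictly positive by the strong maximum principle.

Let $\eta>0$ and $r\geq1$. For a symmetric function $h$ on $O_r$, let $J_\eta h$
be the symmetric function on $O_{r+1}$ given by
\[
 (J_\eta h)(x_1,\dots,x_{r+1}):=h(x_1,\dots,x_r)\,e^{-\eta x_{r+1}}
 \qquad\text{for }x_1\leq\dots\leq x_{r+1}.
\]
If $h$ is Lipschitz with bounded support, then $J_\eta h$ is Lipschitz.
Integration in $x_{r+1}$ gives, for every $\theta\in\R$,
\begin{equation}\label{eq:J}
 \int_{C_{r+1}}\bigl(|\nabla J_\eta h|^2+\theta(J_\eta h)^2\bigr)
 =\frac1{2\eta}\int_{C_r}e^{-2\eta x_r}
 \bigl(|\nabla h|^2+(\theta+\eta^2)h^2\bigr).
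\end{equation}
By density, $J_\eta$ is bounded between the symmetric $H^1$ spaces, and
\eqref{eq:J} remains valid there. The smallest coordinate is always an argument
of $h$. Consequently $J_\eta$ maps symmetric functions in $H_0^1(O_r)$ into
$H_0^1(O_{r+1})$, and the trace of $J_\eta u$ is $J_\eta\xi$, where
$\xi=u(0,\cdot)$. Since $\xi\in H_0^1(O_{n-1})$ and $n-1\geq1$, we conclude that
$J_\eta u\in\mathcal V_{n+1}$. This is the step that requires $n\geq2$.

By symmetry, $Q_{n,c}/n!$ is the integral over $C_n$ plus $1/(2b)$ times the
integral over $C_{n-1}$. Taking $w=e^{-2\eta\max_jx_j}u$ in \eqref{eq:EL} gives
\begin{multline*}
 \int_{C_n}e^{-2\eta x_n}\bigl(|\nabla u|^2+cu^2-2\eta\,u\,\partial_nu\bigr)\\
 +\frac1{2b}\int_{C_{n-1}}e^{-2\eta x_{n-1}}
 \bigl(|\nabla\xi|^2+(c-\delta)\xi^2-2\eta\,\xi\,\partial_{n-1}\xi\bigr)=0 .
\end{multline*}
Combining this with \eqref{eq:J} for $h=u$ and for $h=\xi$, we get
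\begin{multline*}
 \frac{Q_{n+1,c}[J_\eta u]}{(n+1)!}
 =\int_{C_n}e^{-2\eta x_n}\Bigl(u\,\partial_nu+\frac\eta2u^2\Bigr)\\
 +\frac1{2b}\int_{C_{n-1}}e^{-2\eta x_{n-1}}
 \Bigl(\xi\,\partial_{n-1}\xi+\frac\eta2\xi^2\Bigr).
\end{multline*}
As $\eta\searrow0$, the right-hand side tends to
$\int_{C_n}u\,\partial_nu+(2b)^{-1}\int_{C_{n-1}}\xi\,\partial_{n-1}\xi$, by
dominated convergence. Integrating in the last variable gives
\[
 \int_{C_n}u\,\partial_nu
 =-\frac12\int_{C_{n-1}}u(x_1,\dots,x_{n-1},x_{n-1})^2<0 .
\]
In the same way $\int_{C_{n-1}}\xi\,\partial_{n-1}\xi\leq0$. Hence
$Q_{n+1,c}[J_\eta u]<0$ for small $\eta$. By Lemma~\ref{lem:orthant},
$\ell_1(A_{n+1,c})<0$, and \eqref{eq:inertia} gives
$E_{n+1}<(n+1)m-c=E_n+m$.
\end{proof}

\begin{theorem}\label{thm:binding}
If $\kappa>\kappa_*$, then for every $n\geq1$ one has $\Delta_n>0$, and
$\sigma_d(H_\mu^{[n]})$ consists of the simple eigenvalue $E_n$. Moreover
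$\sum_{n\geq1}\Delta_n\leq b^2/\kappa_*^2$.
\end{theorem}

\begin{proof}
We have $\Delta_1=\alpha^2>0$. Propositions~\ref{prop:two}
and~\ref{prop:step} give $\Delta_n>0$ for all $n\geq2$, and
Theorem~\ref{thm:HVZ} gives the discrete spectrum.

Keep $b$ fixed, and put $\alpha_*:=b/\kappa_*>\alpha$ and
$\delta_*:=\alpha_*(\alpha_*+2b)>\delta$. Replacing $\delta$ by $\delta_*$
lowers $A_{n,c}$ by a positive constant and makes the coupling critical. By
Theorem~\ref{thm:absence}, $A_{n,\alpha_*^2}\geq0$ for all $n\geq2$. Hence
$\Delta_1+\dots+\Delta_n=nm-E_n\leq\alpha_*^2$.
\end{proof}

\subsection{Ground states}\label{ss:gs}
Let $E_\gs:=\inf\sigma(H_\mu)$ and $\Delta_0:=+\infty$.

\begin{corollary}\label{cor:gs}
For all values of the parameters,
\[
 \sigma_\ess(H_\mu)=[E_\gs+m,+\infty),\qquad
 \sigma_d(H_\mu)=\{E_n:\ n\geq0,\ E_n<E_\gs+m\},
\]
and each such $n$ contributes one eigenvector. In particular $H_\mu$ has a
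ground state. The $n$-th sector contains a ground state if and only if
\[
 \Delta_{n+1}\leq m\leq\Delta_n .
\]
If $g$ and $m-\mu_g>0$ are fixed with $\kappa>\kappa_*$, then the least
excitation number of a ground state tends to infinity as $m\searrow0$.
\end{corollary}

\begin{proof}
By \eqref{eq:inertia} and \eqref{eq:coercive}, $E_n\geq nm-\max\{\delta,0\}$,
as already noted in \cite{CMNP}. So only finitely many sectors have spectrum
below any given energy. Hence $E_\gs=\min_nE_n$, and $\sigma_\ess(H_\mu)$ is the
union of the essential spectra of the sectors. Theorem~\ref{thm:HVZ} now gives
the description of the spectrum. The increments $E_n-E_{n-1}=m-\Delta_n$ are
nondecreasing, which identifies the minimizing sectors. In the last assertion,
the numbers $\Delta_n$ are positive and do not depend on $m$.
\end{proof}

\appendix
\section{Approximation by regularized Hamiltonians}\label{app}

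Let $H_\Lambda^{[n]}$ be the operator \eqref{eq:regular} with
$\mathfrak h=L^2(\R^3)$ and
\[
 \omega=|k|^2+m,\qquad f=g\,1_{\{|k|\leq\Lambda\}},\qquad
 \gamma=\mu_g+4\pi g^2\Lambda .
\]
Norm resolvent convergence of cutoff Hamiltonians is proved in
\cite[Appendix~A]{CMNP}. We need convergence of min--max values, which we
check directly.

\begin{proposition}\label{prop:cutoff}
For all $n,j\geq1$, $\ell_j(H_\Lambda^{[n]})\to\ell_j(H_\mu^{[n]})$ as
$\Lambda\to+\infty$.
\end{proposition}

\begin{proof}
Fix $c>0$ and write $X:=\sqrt{|K|^2+c}$. The first diagonal entry of
$H_\Lambda^{[n]}-nm+c$ is at least $c$. Therefore \eqref{eq:inertia} holds for
$H_\Lambda^{[n]}$ and its Schur complement
\[
 A^\Lambda_{n,c}:=X^2-m+\gamma-a(f)\bigl(\dG(|k|^2)+c\bigr)^{-1}a^*(f).
\]
Writing out the last term, we find that the form of $A_{n,c}^\Lambda$ is
\[
 \mathfrak a^\Lambda_{n,c}[v]
 =\int\bigl(X^2-\delta+4\pi g^2X\arctan(\Lambda/X)\bigr)|v|^2\,dK
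 -\mathfrak w^\Lambda_{n,c}[v].
\]
Here $\mathfrak w^\Lambda_{n,c}$ is $\mathfrak w_{n,c}$ with its $j$-th term
restricted to $|k_j|\leq\Lambda$, $|q|\leq\Lambda$. The multiplier differs from
$\Theta(X^2)$ by $4\pi g^2X\arctan(X/\Lambda)\leq4\pi g^2X^2/\Lambda$. By
\eqref{eq:Schur} with $\varphi(s)=1/s$,
\[
 \bigl|\mathfrak w_{n,c}[v]-\mathfrak w^\Lambda_{n,c}[v]\bigr|
 \leq2\sum_jI_j\bigl(1_{\{|K|>\Lambda\}}v,v\bigr)
 \leq4b(n-1)\,c^{-1/4}\Lambda^{-1/2}\|Xv\|^2 .
\]
Together with \eqref{eq:coercive}, this gives numbers $\eta_\Lambda\to0$ such
that
\[
 \bigl|\mathfrak a^\Lambda_{n,c}[v]-\mathfrak a_{n,c}[v]\bigr|
 \leq\eta_\Lambda\bigl(\mathfrak a_{n,c}[v]+\delta\|v\|^2\bigr),
 \qquad v\in\mathcal Q_{n-1}.
\]
By the min--max principle, $\ell_j(A^\Lambda_{n,c})\to\ell_j(A_{n,c})$.

We have $\ell_j(H_\mu^{[n]})\leq nm$ by (F2). Trial vectors with vanishing
second component give $\ell_j(H_\Lambda^{[n]})\leq nm$. If
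$\ell_j(H_\mu^{[n]})<nm-c$, then $\ell_j(A_{n,c})<0$, so
$\ell_j(H_\Lambda^{[n]})<nm-c$ for large $\Lambda$. If
$\ell_j(H_\mu^{[n]})>nm-c$, then $\ell_j(A_{n,c'})\geq0$ for some
$c'\in(0,c)$. By (F1), $\ell_j(A_{n,c})>0$, so
$\ell_j(H_\Lambda^{[n]})\geq nm-c$ for large $\Lambda$. Since $c>0$ is
arbitrary, the convergence follows.
\end{proof}

\end{document}
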